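\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathfrak H}
\def\DD{\mathfrak D}
\def\WW{\mathcal W}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\ka{\varkappa}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A sharp converse to the Karabash--Kostenko similarity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karabash and Kostenko proved that if an indefinite Sturm--Liouville operator with one turning point is similar to a self-adjoint operator, then $K=\sup|\im M_\pm|/|M_+-M_-|$ is finite, where $M_\pm$ are its Weyl--Titchmarsh coefficients. We find the exact value of $K$ up to which the converse holds. Every operator with $K\le1$ is similar to a self-adjoint one, and $1$ cannot be replaced by a larger number. For $K<1$ the condition number of the similarity is at most $(1+K)/(1-K)$, and this bound is attained for each $K\in(0,1/\sqrt2]$. Above the threshold, finiteness of $K$ is equivalent to the existence of a bounded spectral function; this equivalence extends to weights with arbitrary sign changes. Neither $J$-nonnegativity nor definitizability is assumed.
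\end{abstract}

\section{Introduction}

We consider the equation
\begin{equation}\label{eq}
-y''+qy=\la ry,\qquad x\in\R,
\end{equation}
where $q,r\in L^1_{loc}(\R)$ are real and $r\ne0$ a.e. Let $A$ be the maximal operator of the expression $a[y]=(-y''+qy)/r$ in $\HH=L^2(\R,|r|dx)$. Write $A=JL$, where $J$ is multiplication by $\sgn r$. We always assume the limit point case at $\pm\infty$. Then $L=L^*$, and $A$ is self-adjoint with respect to the form $[f,g]=(Jf,g)$. The \emph{similarity constant} of $A$ is
\[
\ka(A)=\inf\{\|S\|\,\|S^{-1}\|:\ SAS^{-1}\text{ is self-adjoint}\}\in[1,\infty].
\]

We say that $A$ has \emph{one turning point} if $xr(x)>0$ a.e. In this case let $M_\pm$ be the Weyl--Titchmarsh coefficients of \eqref{eq} on $\R_\pm$, and put
\[
K(A)=\sup_{\la\notin\R}\frac{\max\{|\im M_+(\la)|,\,|\im M_-(\la)|\}}{|M_+(\la)-M_-(\la)|}.
\]
The main theorem of Karabash and Kostenko \cite{KK} states that $\ka(A)<\infty$ implies $K(A)<\infty$.

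The converse is known for finite-zone potentials with $r=\sgn x$ \cite{KM,KK}. For $J$-nonnegative operators it was proved by Kostenko \cite{Kos} when $q$ and $|r|$ are even. \'Curgus, Derkach and Trunk \cite{CDT} replaced evenness by a sign condition on the Weyl functions, which holds when $q=0$. Without positivity, a sufficient condition for similarity is the boundedness of $(M_++M_-)/(M_+-M_-)$ \cite{KM,KKM}. It involves $\re(M_++M_-)$, which does not enter $K(A)$. Karabash \cite[Section 5]{Kar} noted that it is unknown whether $K(A)<\infty$ is sufficient in general. We study a quantitative form of this question.

\begin{problem}
Which bounds on $K(A)$ imply that $\ka(A)$ is finite, and how large can $\ka(A)$ then be?
\end{problem}

We show that $K(A)\le1$ is sufficient and that no weaker bound is. In particular, Karabash's question has a negative answer. We obtain the best possible estimate of $\ka(A)$ for $K(A)\le1/\sqrt2$. For $1/\sqrt2<K(A)\le1$ we prove a uniform estimate but do not determine the best constant. We also identify the spectral property which is equivalent to $K(A)<\infty$.

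Section \ref{prelim} collects the background, and Section \ref{main} contains the statements. The similarity constant is estimated in Section \ref{sim}, and the spectral function is constructed in Section \ref{quad}. The examples which prove sharpness are in Section \ref{ex}.

\textbf{Notation:} $R(\la)=(A-\la)^{-1}$; $\chi_I$ is the indicator of $I$; $\|\cdot\|_I$ is the norm of $L^2(I)=L^2(I,|r|dx)$; $|T|=(T^*T)^{1/2}$; $P[w]$ is the Poisson integral of $w$ in $\C_+$. Powers are principal. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$.

\section{Preliminaries}\label{prelim}

\subsection{Differential operators.}

For an interval $I$, let $A_I$ be the maximal operator of $a$ in $L^2(I)$ and $\DD(I)$ its domain. Let $\DD_0(I)$ consist of the compactly supported functions in $\DD(\R)$ which vanish outside $I$. It is a core of the minimal operator $A_I^0$, and $A_I^*=JA_I^0J$.

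For each $\la$ there is, up to a factor, at most one nontrivial solution $\psi_\pm$ of \eqref{eq} which is square integrable near $\pm\infty$. Indeed, the usual proof that the limit circle case is independent of $\la$ does not use the sign of $r$. If $\psi_\pm$ exist and their Wronskian $W=\psi_+\psi_-'-\psi_+'\psi_-$ is nonzero, put
\[
N_-(x)=\|\psi_-\|_{(-\infty,x)},\quad N_+(x)=\|\psi_+\|_{(x,\infty)},\quad
b(x,\la)=|\im\la|\,\frac{N_-(x)N_+(x)}{|W|}.
\]
Otherwise put $b(x,\la)=\infty$. The next lemma is standard.

\begin{lemma}\label{hardy}
A non-real $\la$ lies in $\rho(A)$ if and only if $\sup_xb(x,\la)<\infty$. In this case, for every interval $I$,
\[
\sup_{x\in\R}b(x,\la)\le|\im\la|\,\|R(\la)\|,\qquad
|\im\la|\,\|\chi_IR(\la)\chi_I\|\le4\sup_{x\in I}b(x,\la).
\]
\end{lemma}

\begin{proof}
Let $\la\in\rho(A)$ and let $f$ have compact support. On either side of the support, $R(\la)f$ is a square integrable solution. By variation of constants, the difference of these two solutions runs through all solutions as $f$ varies. Hence $\psi_\pm$ exist and $W\ne0$.

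Whenever this is so, $A-\la$ is injective, and it is inverted on compactly supported functions by the kernel $W^{-1}\psi_-(\min(x,\xi))\psi_+(\max(x,\xi))r(\xi)$. Its two blocks between $L^2(-\infty,x)$ and $L^2(x,\infty)$ have rank one and norm $N_-(x)N_+(x)/|W|$. The upper bound is the weighted Hardy inequality \cite{Mu}, applied to the two triangular halves of the kernel.
\end{proof}

We shall bound $\ka(A)$ by means of the following observation.

\begin{lemma}\label{form}
Let $\sigma(A)\subset\R$ and let $(\cdot,\cdot)_*$ be a Hermitian form on $\HH$ with
\[
|[f,f]|\le(f,f)_*\le\ka\|f\|^2,\qquad (R(\la)f,g)_*=(f,R(\bar\la)g)_*\quad(\la\notin\R).
\]
Then $\ka(A)\le\ka$.
\end{lemma}

\begin{proof}
We have $\|f\|^2=[f,Jf]\le\|f\|_*\|Jf\|_*\le\sqrt\ka\,\|f\|_*\|f\|$. So the Gram operator of the form lies between $\ka^{-1}$ and $\ka$. Take its square root as $S$.
\end{proof}

\subsection{Weyl--Titchmarsh coefficients.}

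Let $A$ have one turning point. Normalize $\psi_\pm'(0)=1$. Then $M_\pm(\la)=-\psi_\pm(0)$ map $\C_+$ into itself. On $\C_+$, and for boundary values on $\R$, we write
\[
D=M_+-M_-,\qquad u=\re D,\qquad v_\pm=\im M_\pm .
\]
Since $N_\pm(0)^2=v_\pm/\im\la$ and $|v_+-v_-|\le|D|$, we have
\begin{equation}\label{b0}
b(0,\la)=\frac{\sqrt{v_+v_-}}{|D|}\le\frac{\max v_\pm}{|D|}\le1+b(0,\la).
\end{equation}

Let $\tau_\pm$ be the spectral measures of $M_\pm$. There are unitary maps $L^2(\R_\pm)\to L^2(\tau_\pm)$ which turn the self-adjoint Neumann operators $A_{0\pm}$ of $a$ into multiplication by $s$, and $\psi_\pm$ into $(s-\la)^{-1}$; see \cite{KM,Kar}. Identify $f\in\HH$ with $(f_+,f_-)\in L^2(\tau_+)\oplus L^2(\tau_-)$. A non-real $\la$ lies in $\rho(A)$ exactly when $D(\la)\ne0$, and Krein's resolvent formula (cf.\ \cite{KK}) reads
\begin{equation}\label{krein}
(R(\la)f)_\pm(s)=\frac{f_\pm(s)-F(\la)/D(\la)}{s-\la},\qquad
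F(\la)=\int\frac{f_+\,d\tau_+-f_-\,d\tau_-}{s-\la}.
\end{equation}
The same formulae hold for the normalization $\psi_\pm(0)=1$, the Dirichlet operators and the coefficients $M_\pm^\infty=-1/M_\pm$. The quantity $b(0,\la)$ is the same in both cases.

\subsection{Spectral functions.}

A \emph{bounded spectral function} of $A$ is a uniformly bounded family of projections $E(s)$, $s\in\R$, such that:
\begin{description}
\item[(E1)] $E(s)E(s')=E(\min(s,s'))$;
\item[(E2)] in the strong topology, $E$ is right continuous and has left limits, $E(-\infty)=0$ and $E(+\infty)=1$;
\item[(E3)] $\sigma(A)\subset\R$ and $R(\la)f=\int\frac{dE(s)f}{s-\la}=\int\frac{E(s)f}{(s-\la)^2}\,ds$ for $\la\notin\R$.
\end{description}
It defines projections $E(\Delta)$ for all intervals $\Delta$, including single points. Integration against $E$ is a bounded multiplicative map on functions of bounded variation. In particular, $\|(A-s)E(\Delta)\|\le C|\Delta|$ for bounded $\Delta\ni s$. Since (E2) and (E3) determine $E$, the projections are $J$-self-adjoint.

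\begin{proposition}[\cite{BG}]\label{BG}
Suppose that $\sigma(A)\subset\R$ and $\|\varphi(A)\|\le C\int_\R|\varphi'|$ for all rational $\varphi$ with non-real poles and $\varphi(\infty)=0$. Then $A$ has a bounded spectral function.
\end{proposition}

This is the spectral theorem for operators with an $AC(\mathbb T)$ calculus on a reflexive space, applied to the Cayley transform of $A$.

\section{Main results}\label{main}

\subsection{The similarity threshold.}

\begin{theorem}\label{T1}
Let $A$ have one turning point, and write $K=K(A)$, $\ka=\ka(A)$.
\begin{description}
\item[(i)] If $\ka<\infty$, then $K\le(\ka+1)^2/(4\ka)$.
\item[(ii)] If $K\le1$, then $A$ is similar to a self-adjoint operator, and $\ka$ is bounded by an absolute constant.
\item[(iii)] If $K<1$, then $\ka\le(1+K)/(1-K)$. Equality holds for $q=0$ and $r=(\sgn x)|x|^\beta$ with $\beta\ge0$. These operators realize every $K\in(0,1/\sqrt2]$.
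\item[(iv)] For every $\ep>0$ there is an operator with one turning point such that
\[
K\le1+\ep,\qquad \|R(\la)\|\le\frac{1+\ep}{|\im\la|}\quad(\la\notin\R),\qquad \ka=\infty .
\]
There is also one with $r=\sgn x$, $L$ bounded below, $K<\infty$ and $\ka=\infty$.
\end{description}
\end{theorem}

By \eqref{b0}, the necessary condition of \cite{KK} says that $\sqrt{v_+v_-}\lesssim|D|$. It becomes sufficient, with any constant, when $D$ is replaced by its real part.

\begin{theorem}\label{T2}
Let $A$ have one turning point.
\begin{description}
\item[(i)] If $\sqrt{\im M_+\im M_-}\le C_0|\re(M_+-M_-)|$ on $\C_+$, then $\ka(A)$ is bounded in terms of $C_0$ alone.
\item[(ii)] If $0<\alpha<\pi/2$ and $\im M_\pm\le|\re(M_+-M_-)|\tan\alpha$ on $\C_+$, then
\[
\ka(A)\le\frac{1+\sin\alpha}{1-\sin\alpha}.
\]
This is sharp for every $\alpha$: equality holds for $q=0$, $r=(\sgn x)|x|^\beta$, $\beta>-1$ and $\alpha=\pi/(2\beta+4)$.
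\end{description}
\end{theorem}

Similarity for these power weights is due to \'Curgus and Najman \cite{CN} and to Fleige and Najman \cite{FN}. For $\beta=0$ the constant is $3+2\sqrt2$, which occurs as an upper bound in \cite{Ph}. For $-x^{-1}d^2/dx^2$ the constant is $3$.

\subsection{Above the threshold.}

Here $r$ may change sign in an arbitrary way.

\begin{theorem}\label{T3}
The following are equivalent:
\begin{description}
\item[(i)] $b(x,\la)$ is bounded on $\R\times(\C\setminus\R)$;
\item[(ii)] $\sigma(A)\subset\R$ and $|\im\la|\,\|R(\la)\|$ is bounded;
\item[(iii)] $A$ has a bounded spectral function.
\end{description}
If $A$ has one turning point, they are also equivalent to $K(A)<\infty$.
\end{theorem}

\begin{corollary}\label{cor}
The conditions of Theorem \ref{T3} are equivalent to $\ka(A)<\infty$ in each of the following cases:
\begin{description}
\item[(a)] $A$ is definitizable, that is, $\rho(A)\ne\emptyset$ and $[p(A)f,f]\ge0$ on $\dom p(A)$ for some real polynomial $p\ne0$;
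\item[(b)] $A$ has one turning point and finitely many real eigenvalues, and the essential spectrum of $L$ lies in $[0,\infty)$.
\end{description}
\end{corollary}

Case (b) includes $r=\sgn x$ with $q\in L^1(\R)$ or $q=o(1/|x|)$, since such potentials have no square integrable solutions at positive energies.

\begin{proof}[Proof of Corollary \ref{cor}]
Similarity implies condition (ii). Conversely, let $E$ be a bounded spectral function. We first find a finite set $Z$ such that $[\cdot,\cdot]$ is semidefinite on $E(\Delta)\HH$ for every component $\Delta$ of $\R\setminus Z$. By (E2) it suffices to treat the compact subintervals of a component, with one fixed sign.

In case (a) let $Z$ be the set of real zeros of $p$. Suppose $\pm p>0$ on a compact interval $\Delta$ and $f\in E(\Delta)\HH$. Then $\pm[f,f]=[p(A)g,g]\ge0$ with $g=\int_\Delta|p|^{-1/2}dE\,f$.

In case (b) let $Z$ consist of $0$ and the eigenvalues. Suppose $s>0$, $s\notin Z$, $\|f_n\|=1$ and $(A-s)f_n\to0$. Then $f_n\to0$ weakly in the graph norm, so $f_n'(0)\to0$. Since $s$ is not in the essential spectrum of $A_{0-}$, it follows that $\|f_n\|_{\R_-}\to0$, and so $[f_n,f_n]\to1$. Hence the form is nonnegative on $E(\Delta)\HH$ for all short intervals $\Delta\ni s$. By $J$-orthogonality the same is true for compact intervals in $(0,\infty)\setminus Z$. The case $s<0$ is symmetric.

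For $s\in Z$, the space $E(\{s\})\HH\subset\ker(A-s)$ has dimension at most one. Thus $1=\sum E_j$ is a finite sum of spectral projections with semidefinite ranges. Apply Lemma \ref{form} to $\sum\pm[E_jf,g]$, with the signs that make each term nonnegative.
\end{proof}

\section{Estimates of the similarity constant}\label{sim}

In this section $A$ has one turning point.

\subsection{The Cayley transform.}

Let $\la\in\rho(A)\cap\C_+$ and $U=1+2i\im\la\,R(\la)$. Then $(U^*)^{-1}=JUJ$, so $\|U^{-1}\|=\|U\|$. By polar decomposition, $\|U-JUJ\|=\|U\|-\|U\|^{-1}$. On the other hand, $U-JUJ$ is twice the off-diagonal part of $U$ with respect to $L^2(\R_+)\oplus L^2(\R_-)$. Its blocks were computed in Lemma \ref{hardy}, and we get
\begin{equation}\label{cayley}
\|U\|-\|U\|^{-1}=4b(0,\la),\qquad\text{hence}\qquad |\im\la|\,\|R(\la)\|\le1+2b(0,\la).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
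Since $\|U\|\le\ka$, we have $4b(0,\la)\le\ka-\ka^{-1}$. For $k=\max v_\pm/|D|$ we have $k(k-1)\le b(0,\la)^2$. Therefore $(2k-1)^2\le(\ka+\ka^{-1})^2/4$, which gives the claim.
\end{proof}

\subsection{A Muckenhoupt condition.}

Assume the hypothesis of Theorem \ref{T2}(i). Then $u$ has no zeros in $\C_+$. Formula \eqref{krein} is unchanged when the indices $\pm$ are interchanged, so we may assume $u>0$. Constants in the rest of this section depend only on $C_0$.

\begin{lemma}\label{A2}
The weights $w_\ep(s)=|D(s+i\ep)|$ satisfy the Muckenhoupt condition $(A_2)$ uniformly in $\ep>0$.
\end{lemma}

\begin{proof}
Since $v_++v_-\le|\im D|+2C_0u$, the function $|D|$ is comparable to the harmonic function $u+v_++v_-$. We construct a superharmonic function $V\asymp1/|D|$. Once this is done, $P[w_\ep](\la)\lesssim|D(\la+i\ep)|$ and $P[1/w_\ep](\la)\lesssim1/|D(\la+i\ep)|$, and the lemma follows.

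Let $\theta=\arg D\in(-\pi/2,\pi/2)$ and $0<\delta\le1/2$. Put
\begin{gather*}
H_\pm=|D|^{-3/2}\sin\tfrac32\big(\tfrac\pi2\mp\theta\big),\qquad
V_0=\frac{\cos\theta}{4|D|},\\
V_\pm=v_\mp^{1/5}H_\pm^{4/5}+\frac{\delta\cos(\theta\mp\pi/4)}{8|D|}.
\end{gather*}
The functions $H_\pm$, $V_0$ and the last term of $V_\pm$ are harmonic. Where $\pm\theta>-\pi/6$ we have $H_\pm>0$, and $V_\pm$ is superharmonic there because the weighted geometric mean is concave. Call $V_0$ admissible where $\cos\theta\ge\delta$, and $V_\pm$ admissible where $\pm\theta\ge-\pi/12$. Let $V$ be the minimum of the admissible functions. Then $\delta/16\le|D|V\lesssim1$.

We check the points at which admissibility changes. If $\theta=-\pi/12$, then $v_-\ge|\im D|\ge|D|/4$ and $H_+\ge|D|^{-3/2}/4$. Hence $V_+>V_0$ there. If $\cos\theta=\delta$ and $\theta>0$, then $v_+\ge|D|/2$, so the hypothesis gives $v_-\le2C_0^2\delta^2|D|$. Also $H_+\le\frac32\delta|D|^{-3/2}$. Therefore
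\[
|D|V_+\le C\delta^{6/5}+\delta/8<\delta/4=|D|V_0
\]
once $\delta=\delta(C_0)$ is small. The other two cases are symmetric. Thus a function at the border of its admissible set is strictly larger than one which is admissible in a whole neighbourhood. So $V$ is locally a minimum of superharmonic functions.
\end{proof}

By the reverse H\"older inequality, $v_\pm(\cdot+i\ep)\lesssim w_\ep$ stay bounded in $L^p_{loc}$ as $\ep\to0$, for some $p>1$. Hence $d\tau_\pm=\pi^{-1}v_\pm\,ds$.

Let $f_\pm$ have compact support, and put $p_\ep(s)=F(s+i\ep)-F(s-i\ep)$. The Cauchy--Schwarz inequality and the bound $v_++v_-\lesssim|D|$ give $\int|p_\ep|^2/w_\ep\lesssim\|f\|^2$. The functions $\pm F(\cdot\pm i\ep)$ are the Riesz projections of $p_\ep$. By the Hunt--Muckenhoupt--Wheeden theorem \cite[Chapter VI]{Gar},
\begin{equation}\label{HMW}
\int_\R\frac{|F(s\pm i\ep)|^2}{|D(s+i\ep)|}\,ds\lesssim\|f\|^2 .
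\end{equation}
Fatou's lemma extends this to all $f\in\HH$.

\subsection{Proofs of the upper bounds.}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Let $F^\pm(s)=F(s\pm i0)$, and define
\[
z=F^+/D,\qquad g_\pm=f_\pm-z,\qquad \WW f=(g_+,g_-).
\]
By \eqref{HMW}, $\WW$ is bounded in $L^2(\tau_+)\oplus L^2(\tau_-)$. When $f$ is replaced by $R(\la)f$, the function $F(\zeta)$ becomes $(F(\zeta)-cD(\zeta))/(\zeta-\la)$ with $c=F(\la)/D(\la)$. Hence
\begin{equation}\label{inter}
\WW R(\la)=(s-\la)^{-1}\WW .
\end{equation}
By \eqref{HMW} again, $F(\zeta)\overline{F(\bar\zeta)}/D(\zeta)$ belongs to $H^1(\C_+)$. Therefore
\begin{equation}\label{null}
\int_\R\bar zF^-\,ds=0 .
\end{equation}
The jump relation $F^+-F^-=2i(v_+f_+-v_-f_-)$ gives
\begin{equation}\label{jump}
\bar zF^-=\overline D|z|^2-2i\bar z(v_+g_+-v_-g_-).
\end{equation}
The imaginary part of \eqref{jump} equals $v_+(|g_+|^2-|f_+|^2)-v_-(|g_-|^2-|f_-|^2)$. So \eqref{null} yields
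\begin{equation}\label{iso}
[\WW f,\WW f]=[f,f].
\end{equation}
Lemma \ref{form}, applied to the form $(\WW f,\WW h)$, gives $\ka(A)\le\|\WW\|^2\lesssim1$.
\end{proof}

For the sharp constant we also use the real part of \eqref{null}. Adding such a vanishing integral to obtain a pointwise inequality is the device of Helson--Szeg\H{o} and Cotlar--Sadosky.

\begin{proof}[Proof of the bound in Theorem \ref{T2}(ii)]
The preceding proof applies with $C_0=\tan\alpha$. Put $\ka=(1+\sin\alpha)/(1-\sin\alpha)$, so that $\tan\alpha=(\ka-1)/(2\sqrt\ka)$. For a.e.\ $s$ consider the Hermitian form of $(g_+,g_-,z)\in\C^3$ given by
\[
\mathfrak Q_s(g,z)=\sqrt\ka\,u|z|^2+\sum_\pm v_\pm h_\pm,\qquad
h_\pm=\ka|g_\pm+z|^2\pm2\sqrt\ka\,\im(\bar zg_\pm).
\]
Since $\im(\bar zg_\pm)=\im\big(\overline{(g_\pm+z)}\,g_\pm\big)$, we have $h_\pm\ge-|g_\pm|^2$. Completing the square in $g_\pm$, we also get
\[
h_\pm-|g_\pm|^2\ge\Big(\ka-\frac{\ka^2+\ka}{\ka-1}\Big)|z|^2=-\sqrt\ka\,\cot\alpha\,|z|^2 .
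\]
Use the first inequality for one index and the second for the other. Since $v_\pm\cot\alpha\le u$, we obtain
\begin{equation}\label{point}
\mathfrak Q_s(g,z)\ge\big|v_+|g_+|^2-v_-|g_-|^2\big| .
\end{equation}

Let $\mathfrak q_s(g)=\min_z\mathfrak Q_s(g,z)$, which is a Hermitian form in $g$. Define
\[
(f,f)_*=\frac1\pi\int_\R\mathfrak q_s\big((\WW f)(s)\big)\,ds .
\]
By \eqref{point} and \eqref{iso}, $(f,f)_*\ge|[f,f]|$. Choosing $z=F^+/D$ and using \eqref{jump}, we get
\[
\mathfrak q_s(\WW f)\le\ka\big(v_+|f_+|^2+v_-|f_-|^2\big)+\sqrt\ka\,\re(\bar zF^-).
\]
So $(f,f)_*\le\ka\|f\|^2$ by \eqref{null}. In view of \eqref{inter}, Lemma \ref{form} applies.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{T1}(ii), (iii)]
Fix $\la\in\C_+$ and suppose, say, that $v_+\ge v_-$. Then $v_+^2\le K^2(u^2+(v_+-v_-)^2)$. If $K\le1$, this gives $u^2\ge v_-(2v_+-v_-)\ge v_+v_-$, and Theorem \ref{T2}(i) applies with $C_0=1$. If $K=\sin\alpha<1$, it gives $v_+\le|u|\tan\alpha$, and Theorem \ref{T2}(ii) applies.
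\end{proof}

\section{Quadratic estimates}\label{quad}

In this section the sign of $r$ is unrestricted. Theorem \ref{T3} will follow from the next statement.

\begin{proposition}\label{vert}
Let $\gamma\ge1$, and suppose that $iy\in\rho(A)$ and $\|R(iy)\|\le\gamma/|y|$ for all real $y\ne0$. Then
\[
\Big\|\int_\ep^{1/\ep}\big(R(iy)+R(-iy)\big)dy\Big\|\le C(\gamma),\qquad0<\ep<1 .
\]
\end{proposition}

Until it is proved we assume its hypothesis, and implicit constants depend only on $\gamma$. The reduction to a square function and a Carleson embedding follows the pattern of the one-dimensional Kato problem; see \cite{AMN}.

\subsection{Cutting off solutions.}

Let $I$ be a bounded interval and let $y_1,y_2$ be solutions of \eqref{eq} with Wronskian $1$. Denote their Gram determinant in $L^2(I)$ by $\omega_\la(I)^2$. Let $V_\la g$ be the solution of $a[y]-\la y=g$ with zero Cauchy data at the left end of $I$. The Volterra operator $V_\la$ has the kernel $(y_1(x)y_2(\xi)-y_2(x)y_1(\xi))r(\xi)$, so its Hilbert--Schmidt norm is $\omega_\la(I)$.

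For Volterra operators, $\|V^{n+2}\|_{HS}\le\|V\|_{HS}^{n+2}/\sqrt{n!}$ \cite[Chapter I]{Tri}. Expanding $V_0$ in powers of $V_\la$, and conversely, gives
\begin{equation}\label{gron}
|\la|\omega_0\le\Psi(|\la|\omega_\la),\quad |\la|\omega_\la\le\Psi(|\la|\omega_0),\qquad
\Psi(s)=s+\sum_{n\ge0}\frac{s^{n+2}}{\sqrt{n!}} .
\end{equation}
Note that $\Psi(1/2)<1$.

We may take $y_1,y_2$ orthogonal in $L^2(I)$ with equal norms. For $h=c_1y_1+c_2y_2$ put $g=J(c_1\bar y_2-c_2\bar y_1)/\omega_\la(I)$. Then
\begin{equation}\label{cut}
\begin{gathered}
\|g\|_I=\|h\|_I/\omega_\la(I),\\
V_\la g\text{ has the Cauchy data of $h$ at the right end of $I$}.
\end{gathered}
\end{equation}
Thus $V_\la g$ joins $0$ to $h$, and $h-V_\la g$ joins $h$ to $0$.

Now let $\la\in i(0,\infty)$, and let the solution $h$ be square integrable on an interval $I'$. Attach to each finite end of $I'$ an adjacent bounded interval with $|\la|\omega_\la\ge\Lambda$, and let $I''$ be the union of the attached intervals. Cutting $h$ off there and using the resolvent bound, we get
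\begin{equation}\label{grow}
\|h\|_{I'}\le\gamma\Lambda^{-1}\|h\|_{I''}.
\end{equation}

\subsection{A local interpolation inequality.}

For $t>0$ let $d_t(I)$ be the number of negative squares of the form $t^2\|Ay\|^2-\|y\|^2$ on $\DD_0(I)$. It increases with $I$ and decreases with $t$. It has the following further properties.
\begin{description}
\item[(d1)] $d_t(I)=0$ if $I$ is bounded and $\omega_0(I)\le t$. Indeed, $y=V_0Ay$ on $\DD_0(I)$.
\item[(d2)] If a point splits $I$ into $I_1$ and $I_2$, then $0\le d_t(I)-d_t(I_1)-d_t(I_2)\le2$. Indeed, the vanishing of the Cauchy data at that point imposes two conditions. In particular, $d_t$ is finite on bounded intervals.
\item[(d3)] The rank of $\chi_{[0,1)}(t|A_I|)$ is at most $d_t(I)+2$. Indeed, the rank of $\chi_{[0,1)}(t|A_I^0|)$ is $d_t(I)$, the nonzero parts of $|A_I|$ and $|A_I^*|=J|A_I^0|J$ are unitarily equivalent, and $\dim\ker A_I\le2$.
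\item[(d4)] If $d_t(I)\ge n\ge1$, then at any finite end of $I$ we can cut off a bounded interval with $n\le d_t\le n+1$. The remainder has $d_t\ge d_t(I)-n-3$. To see this, add short intervals with $d_t=0$ one at a time and use (d2).
\end{description}

\begin{lemma}\label{gate}
There is $\Theta=\Theta(\gamma)\ge1$ with the following property. Every bounded interval with $d_t\ge21$ contains two disjoint intervals $G$, each split by a point into parts $G^-,G^+$, such that
\begin{equation}\label{gatedef}
\omega_0(G^\pm)\ge t/\Theta,\qquad\omega_0(G)\le\Theta t .
\end{equation}
\end{lemma}

We call an interval satisfying \eqref{gatedef} a \emph{gate} at scale $t$.

\begin{proof}
By (d4) there are six disjoint subintervals with $d_t\ge1$. It suffices to find a gate in the convex hull of three of them, $I_1<I_2<I_3$. Let $\la=2i\gamma/t$.

Choose $y\in\DD_0(I_2)$ with $t\|Ay\|<\|y\|$. Then $\|y+\la R(\la)y\|=\|R(\la)Ay\|<\|y\|/2$. By Lemma \ref{hardy}, $b(x,\la)>1/8$ for some $x\in I_2$, while $b(\cdot,\la)\le\gamma$. Normalize $N_\pm(x)=1$. Then $|W|\asymp|\la|$, and $N_-N_+\lesssim1$ on $\R$.

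By (d1) and \eqref{gron}, $|\la|\omega_\la(I_j)>1/2$. So the hull contains intervals $G^-=(x_-,x)$ and $G^+=(x,x_+)$ with $|\la|\omega_\la(G^\pm)=1/2$. By \eqref{grow}, $N_+(x_+)\le2\gamma\|\psi_+\|_{G^+}$, and hence $\|\psi_+\|_{G^+}\asymp1$.

Write $\psi_-=c\psi_++\eta$ with $\eta\perp\psi_+$ in $L^2(G^+)$. Then $\|\eta\|_{G^+}\|\psi_+\|_{G^+}=|W|\omega_\la(G^+)$, so $\|\eta\|_{G^+}\lesssim1$. Let $\xi$ split $G^+$ into two parts on which $\psi_+$ has equal norms. Then $N_+(\xi)\gtrsim1$, so $N_-(\xi)\lesssim1$, and therefore $|c|\lesssim1$. Thus $\|\psi_-\|_{G^+}\lesssim1$. Symmetrically, $\|\psi_+\|_{G^-}\lesssim1$.

For $G=(x_-,x_+)$ we obtain $\omega_\la(G)\le\|\psi_-\|_G\|\psi_+\|_G/|W|\lesssim1/|\la|$. Now \eqref{gron} gives \eqref{gatedef}.
\end{proof}

Gates have two properties that we need. First, every solution of $a[h]=0$ satisfies $\|h\|_G\le\Theta^2\|h\|_{G^\pm}$. Indeed, the two eigenvalues of the Gram matrix on $G^\pm$, relative to that on $G$, are at most $1$ and have product at least $\Theta^{-4}$. Writing $y\in\DD(G)$ as $h+V_0a[y]$, we get
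\begin{equation}\label{doub}
\|y\|_G\le\Theta^2\|y\|_{G^\pm}+Ct\|a[y]\|_G .
\end{equation}
Second, apply \eqref{cut} to this $h$ and put $\hat y=V_0(g+a[y])$. Then $\hat y$ has zero Cauchy data at the left end of $G$ and those of $y$ at the right end. Moreover,
\begin{equation}\label{hat}
\|\hat y\|_G+t\|a[\hat y]\|_G\lesssim\|y\|_G+t\|a[y]\|_G .
\end{equation}

Call an interval $U$ \emph{gated} if each finite end of $U$ is an end of a gate contained in $U$, these gates being disjoint.

\begin{lemma}\label{LK}
There is $C_1=C_1(\gamma)$ such that for every gated $U$ and all $y,z\in\DD(U)$,
\[
\|y\|_U\le C_1\big(t\|a[y]\|_U+\|z\|_U+\|y-ta[z]\|_U\big).
\]
\end{lemma}

\begin{proof}
Let $\ep$ denote the sum in brackets. Let $U''$ be the union of the outer parts of the gates, and $U'=U\setminus U''$. Put $\Lambda=2\gamma\Theta^2$ and $\la=i\Theta\Psi(\Lambda)/t$. By \eqref{gron}, $|\la|\omega_\la\ge\Lambda$ on each outer part. The function
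\[
g=(a-\la)[y+\la tz]=a[y]-\la(y-ta[z])-\la^2tz
\]
satisfies $\|g\|_U\lesssim\ep/t$. Hence $h=y+\la tz-R(\la)\chi_Ug$ solves \eqref{eq} on $U$, and $\|h-y\|_U\lesssim\ep$. By \eqref{grow} and \eqref{doub},
\[
\|y\|_{U'}\le\frac{\|y\|_{U''}}{2\Theta^2}+C\ep,\qquad \|y\|_{U''}\le\Theta^2\|y\|_{U'}+C\ep .
\]
These two inequalities prove the lemma.
\end{proof}

For an interval $B$ put
\begin{equation}\label{TPS}
T=tA_B,\qquad\Pi=\chi_{[0,1)}(|T|),\qquad S=|T|(1+|T|^2)^{-1}.
\end{equation}

\begin{lemma}\label{local}
Let $U\subset B$ be gated and let $\Pi$ have rank at most $n=140$. For $f\in L^2(B)$ put
\[
\ep_B(f)=\|SJf\|+\sum_{j=1}^{n+1}\big(\|S(\Pi J)^jf\|+\|SJ(\Pi J)^jf\|\big).
\]
Then $f=y+ta[z]+e$ with $y,z\in\DD(B)$, $\|y\|_B\lesssim\|f\|_B$, and
\[
t\|a[y]\|_B+\|z\|_B+\|e\|_U\lesssim\ep_B(f).
\]
\end{lemma}

\begin{proof}
By the spectral theorem and the inclusion $T^*\subset JTJ$, every $g\in L^2(B)$ satisfies
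\begin{equation}\label{split}
\|T\Pi g\|\le2\|Sg\|,\qquad J(1-\Pi)g=Tz\ \text{ for some $z$ with }\ \|z\|\le2\|Sg\| .
\end{equation}
Let $X$ be the self-adjoint contraction $\Pi J$ on $\ran\Pi$. For $g\in\ran\Pi$ we have $g=JXg+J(1-\Pi)Jg$. Lemma \ref{LK} and \eqref{split} give $\|g\|_U\le C_1(\|Xg\|_U+2\|Sg\|+2\|SJg\|)$. Consequently,
\begin{equation}\label{small}
\|g\|_U\lesssim\|(X-\mu)g\|_U+\|Sg\|+\|SJg\|\qquad\text{if }|\mu|\le1/(2C_1).
\end{equation}

Let $p(x)=\prod(1-x/\mu)=1-xp_1(x)$, where the product is over the eigenvalues of $X$ with $|\mu|>1/(2C_1)$. Let $\mu_1,\dots,\mu_l$ be the remaining eigenvalues. Put $g_0=p(X)\Pi Jf$ and $g_j=(X-\mu_j)g_{j-1}$, so that $g_l=0$. Each $g_j$ is obtained from $\Pi Jf$ by a polynomial in $X$ of degree at most $n$ with coefficients $\lesssim1$. Hence $\|Sg_j\|+\|SJg_j\|\lesssim\ep_B(f)$. Applying \eqref{small} $l$ times gives $\|g_0\|_U\lesssim\ep_B(f)$.

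Take $y=p_1(X)\Pi Jf$ and $e=Jg_0=J\Pi J(f-y)$. Then $f-y-e=J(1-\Pi)J(f-y)$. Now \eqref{split} provides $z$ and the remaining bounds.
\end{proof}

\subsection{An embedding lemma.}

Let $t_k=2^kt_0$ for $0\le k\le m$. Let $\mathcal B_k$ be partitions of $\R$ into intervals, with $\mathcal B_{k-1}$ refining $\mathcal B_k$. Let $T_k,\Pi_k,S_k$ be the direct sums over $B\in\mathcal B_k$ of the operators \eqref{TPS} with $t=t_k$. We consider families $Z=(Z_k)$ of bounded operators such that each $L^2(B)$, $B\in\mathcal B_k$, reduces $Z_k$. Families are multiplied termwise, and we put $\tn Z^2=\|\sum_kZ_k^*Z_k\|$.

The next lemma adapts the matrix Carleson embedding theorem of Culiuc and Treil \cite{CT}. The auxiliary parameter, which they attribute to Nazarov, and its removal by Cramer's rule come from their proof.

\begin{lemma}\label{carl}
Suppose that $\Pi_k$ has rank at most $n$ on each $B\in\mathcal B_k$. Then $\tn S\le2$ and $\tn{Z\Pi}\le C_n\tn Z$.
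\end{lemma}

\begin{proof}
Let $\tn Z=1$ and $\Gamma_k=\sum_{j\le k}Z_j^*Z_j\le1$. Fix $f$ and $\sigma\in\{0,\dots,n\}$. Let $g_k$ minimize
\[
\|f-g\|^2+\|T_kg\|^2+\sigma(\Gamma_kg,g),\qquad g\in\dom T_k,
\]
and let $\beta_k\le\|f\|^2$ be the minimum. Put $\beta_{-1}=0$. Since $T_k\subset2T_{k-1}$, we have $\beta_k\ge\beta_{k-1}+\frac34\|T_kg_k\|^2+\sigma\|Z_kg_k\|^2$. Hence
\begin{equation}\label{tele}
\sum_k\big(\tfrac34\|T_kg_k\|^2+\sigma\|Z_kg_k\|^2\big)\le\|f\|^2 .
\end{equation}
For $\sigma=0$ we have $\|T_kg_k\|=\|S_kf\|$, which proves the first claim.

Let $\sigma\ge1$ and $Y_k=\Pi_k\Gamma_k\Pi_k$. The Euler equation, projected onto $\ran\Pi_k$, reads
\[
\Pi_kf-(1+\sigma Y_k)\Pi_kg_k=|T_k|^2\Pi_kg_k+\sigma\Pi_k\Gamma_k(1-\Pi_k)g_k .
\]
Since $\|(1-\Pi_k)g_k\|\le\|T_kg_k\|$, it follows that
\[
\|(1+\sigma Y_k)^{-1}\Pi_kf-g_k\|\le(2+\sigma)\|T_kg_k\| .
\]
So \eqref{tele} bounds $\tn{Z(1+\sigma Y)^{-1}\Pi}$ in terms of $n$.

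On $\Pi_kL^2(B)$, the matrix $\det(1+\sigma Y_k)(1+\sigma Y_k)^{-1}$ is a polynomial in $\sigma$ of degree less than $n$. Its $n$th difference vanishes, that is,
\[
1=\sum_{\sigma=1}^n(-1)^{\sigma-1}\binom n\sigma\det(1+\sigma Y_k)\,(1+\sigma Y_k)^{-1}.
\]
The determinants are at most $(n+1)^n$. They depend on $B$, but $L^2(B)$ reduces $Z_k$, so they commute with $Z_k$. The second claim follows.
\end{proof}

Since $\tn{ZJ}=\tn Z$, repeated use of the lemma with $n=140$ gives
\begin{equation}\label{sum}
\sum_k\sum_{B\in\mathcal B_k}\ep_B(f)^2\lesssim\|f\|^2,
\end{equation}
where $\ep_B$ is taken at scale $t_k$ for $B\in\mathcal B_k$.

\subsection{Proofs.}

\begin{proof}[Proof of Proposition \ref{vert}]
Put $P_t=(1+t^2A^2)^{-1}$ and $Q_t=tAP_t$. Both have norm at most $\gamma$. Fix $t_0>0$ and $m$.

\emph{Step 1: two systems of partitions.} We construct discrete sets $\{0\}=X_{m+1}\subset X_m\subset\dots\subset X_0$. The points of each set are coloured red and blue alternately, and keep their colours in the larger sets. Call the components of $\R\setminus X_k$ cells. For $k\le m$ we require $d_{t_k}\le68$ for all cells, and $d_{t_k}\ge21$ for bounded cells.

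Take a cell of $X_{k+1}$. If it is bounded, it has $d_{t_k}\ge d_{t_{k+1}}\ge21$. Starting from a finite end, use (d4) to cut off intervals with $d_{t_k}\in\{21,22\}$ for as long as the remainder has $d_{t_k}\ge45$. After each cut the remainder has $d_{t_k}\ge21$. By (d2) the cuts have no finite accumulation point. If a bounded cell falls into an even number of pieces, merge the last two; the result has $d_{t_k}\le22+44+2=68$. The alternating colouring now extends to the new points.

The red points define nested partitions $\mathcal B_k$, and so do the blue points. Each of their intervals consists of at most two cells. By (d2) and (d3) the ranks of $\Pi_k$ on these intervals are at most $140$. So \eqref{sum} holds for both systems. Any two adjacent cells form an interval of one of the systems.

\emph{Step 2: gluing.} Fix $k$, put $t=t_k$, and number the cells $I_j$ consecutively. In a bounded cell choose gates $G_j<G_j'$ by Lemma \ref{gate}, and let $O_j$ be their convex hull. For an unbounded cell let $O_j=I_j$. The convex hull $U_j$ of $O_j\cup O_{j+1}$ is gated, and lies in the interval $B_j$ formed by $I_j$ and $I_{j+1}$. Lemma \ref{local} gives $f=y_j+ta[z_j]+e_j$ on $U_j$, with bounds in terms of $\ep_j=\ep_{B_j}(f)$.

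On a bounded $O_j$, the differences $\eta=y_j-y_{j-1}$ and $\zeta=z_j-z_{j-1}$ satisfy $\eta+ta[\zeta]=e_{j-1}-e_j$. By Lemma \ref{LK}, $\|\eta\|_{O_j}\lesssim\ep_{j-1}+\ep_j$. So $\eta$, $ta[\eta]$, $\zeta$ and $ta[\zeta]$ all obey this bound.

Define $(y,z)=(y_{j-1}+\hat\eta,\ z_{j-1}+\hat\zeta)$ on $G_j$, with the cut-offs from \eqref{hat}. Define $(y,z)=(y_j,z_j)$ between $G_j$ and $G_{j+1}$, continuing to infinity where a cell is unbounded. The Cauchy data match at all junctions. Put $e=f-y-ta[z]$. By Lemma \ref{local} and \eqref{hat}, $y\in\HH$ and
\[
\|ta[y]\|^2+\|z\|^2+\|e\|^2\lesssim\sum_j\ep_j^2 .
\]
Hence $y,z\in\dom A$, and
\[
Q_tf=P_t(tAy)+(1-P_t)z+Q_te .
\]
Summing over $k$ and using \eqref{sum}, we get $\sum_k\|Q_{t_k}f\|^2\lesssim\|f\|^2$, uniformly in $t_0$ and $m$. Integration in $t_0$ over a dyadic interval then gives
\begin{equation}\label{sq}
\int_0^\infty\|Q_tf\|^2\,\frac{dt}t\lesssim\|f\|^2 .
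\end{equation}

\emph{Step 3.} The integral in the proposition equals $2\int_\ep^{1/\ep}Q_t\,dt/t$. Differentiation shows that
\[
Q_t=t\frac d{dt}\big(Q_t(2P_t-1)\big)+8Q_t^3 .
\]
The first term contributes bounded boundary values. Since $Q_t^*=JQ_tJ$, we have $|(Q_t^3f,g)|\le\gamma\|Q_tf\|\,\|Q_tJg\|$. So \eqref{sq} controls the second term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Lemma \ref{hardy} gives (i)$\Leftrightarrow$(ii), and (E3) gives (iii)$\Rightarrow$(ii). The last assertion follows from \eqref{b0} and \eqref{cayley}.

Assume (ii). For real $s$, the operator $A-s$ corresponds to the potential $q-sr$. By Proposition \ref{vert}, the operators
\[
\Sigma_\ep(s)=\frac1{2\pi}\int_\ep^{1/\ep}\big(R(s+iy)+R(s-iy)\big)dy
\]
are bounded uniformly in $s$ and $\ep$. For $\la\in\C_\pm$, Cauchy's formula gives
\[
-\int_\R\frac{\Sigma_\ep(s)}{(s-\la)^2}\,ds=R(\la\pm i\ep)-R(\la\pm i/\ep).
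\]
This identity and its derivatives in $\la$ show that $\varphi(A)=\lim_{\ep\to0}\int\varphi'\Sigma_\ep\,ds$ for every rational $\varphi$ with non-real poles and $\varphi(\infty)=0$. Proposition \ref{BG} yields (iii).
\end{proof}

\section{Examples}\label{ex}

\subsection{Power weights.}

We prove the statements about equality in Theorems \ref{T1} and \ref{T2}. Let $q=0$ and $r=(\sgn x)|x|^\beta$ with $\beta>-1$. Put $\nu=1/(\beta+2)$ and $\alpha=\pi\nu/2$. By scaling, up to a common positive factor which we may drop,
\[
M_+=e^{2i\alpha}\la^{-\nu},\qquad M_-=-\la^{-\nu},\qquad D=2e^{i\alpha}\la^{-\nu}\cos\alpha\qquad(\la\in\C_+).
\]
Here $\theta=\arg D$ runs through $(-\alpha,\alpha)$, and $v_\pm=|D|\sin(\alpha\pm\theta)/(2\cos\alpha)$. Thus $v_\pm\le u\tan\alpha$. If $\beta\ge0$, then $\alpha\le\pi/4$ and $K(A)=\sin\alpha$.

By Section \ref{sim}, $A$ is similar to a self-adjoint operator, so $\sgn A$ is defined and $\|\sgn A\|\le\ka(A)$. The measures $\tau_\pm$ are carried by $\R_\pm$. Hence \eqref{inter} and \eqref{iso} give $[(\sgn A)f,f]=\|\WW f\|^2$. Therefore $\ka(A)\ge\|\WW\|^2$.

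Let $\mu=(1-\nu)/2$ and $f_\pm=\pm|s|^{-\mu}$. These functions are not square integrable, but the integral defining $F$ converges. It gives $F/D=(i-e^{-i\alpha})\la^{-\mu}\tan\alpha$, and hence
\[
f_\pm-F^+/D=e^{\mp i\alpha}(\sec\alpha+\tan\alpha)f_\pm\qquad\text{on }\R_\pm .
\]
Truncate $f$ to $1/n<|s|<n$; its squared norm is then of order $\log n$. On $2/n<|s|<n/2$, the truncation changes $F^+/D$ by
\[
O\Big(|s|^{-\mu}\big((n|s|)^{-\mu}+(|s|/n)^{1-\mu}\big)\Big),
\]
which has bounded norm there. Letting $n\to\infty$, we obtain
\[
\ka(A)\ge(\sec\alpha+\tan\alpha)^2=\frac{1+\sin\alpha}{1-\sin\alpha}.
\]

\subsection{Operators just above the threshold.}

By \eqref{b0} and \eqref{cayley}, Theorem \ref{T1}(iv) follows from the next result, applied with small $\delta$ and with $\delta=1$.

\begin{theorem}\label{counter}
Let $0<\delta\le1$, and let $r=1$ on $\R_+$ and $r=-\delta^2$ on $\R_-$. There is a real potential $q$ such that $L$ is self-adjoint and bounded below, $\ka(A)=\infty$, and $b(0,\la)\le C\sqrt\delta$ for $\la\notin\R$. The constant $C$ is absolute.
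\end{theorem}

For abstract rank one perturbations of unitary operators, Nikolski and Treil \cite{NT} showed that linear resolvent growth does not imply similarity to a normal operator. Our construction pairs a Cantor measure with a measure on its gaps, as is done for the two-weight Hilbert transform in \cite{LSU}.

We use the Gelfand--Levitan theorem \cite[Chapter 2]{Lev} in the following form. Let $d\tau_0=\pi^{-1}\sqrt s\,\chi_{\R_+}ds$. Let $\tau$ be a positive measure whose support is bounded below, and suppose that $\tau-\tau_0$ has finite variation. Then $\tau$ is a Dirichlet spectral measure of $-d^2/dx^2+q$ on $[0,\infty)$ for a real continuous $q$. The minimal operator is bounded below, so the limit point case holds. The Weyl function is $i\sqrt\la+o(1)$ as $\la\to i\infty$, and therefore it equals $i\sqrt\la+\mathcal C[\tau-\tau_0]$ in $\C_+$. Here $\mathcal C[\sigma](\la)=\int(s-\la)^{-1}d\sigma(s)$.

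\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Construction.} Let $\mathcal K\subset[2,3]$ be the Cantor set obtained by repeatedly removing middle halves. Let $\nu$ be its natural probability measure, and let $\varrho(\la)$ be the distance from $\la$ to $\mathcal K$. Since $\nu(I)\lesssim|I|^{1/2}$, we have $|\mathcal C[\nu]|\lesssim\varrho^{-1/2}$. Let $\nu_1$ be a probability measure with a smooth density supported in $[2,3]$ and symmetric about $5/2$. Then $\mathcal C[\nu_1]$ is bounded, and $\mathcal C[\nu-\nu_1]=O(|\la|^{-3})$ at infinity. In $\C_+$ put
\[
\Phi_0=\frac1{(\delta-i)\sqrt\la},\qquad\Phi=\Phi_0+\eta\,\mathcal C[\nu-\nu_1],\qquad
\Omega=\{\la\in\C_+:|\la-5/2|<1\}.
\]
On $\Omega$ we have $\im\Phi_0\gtrsim1$, uniformly in $\delta$. Since $\im\mathcal C[\nu]\ge0$, we can fix an absolute $\eta>0$ such that
\[
\im\Phi\gtrsim1\ \text{ on }\Omega,\qquad|\Phi-\Phi_0|\le|\Phi_0|/2\ \text{ on }\C_+\setminus\Omega .
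\]
Hence $D^\infty=-1/\Phi$ is holomorphic in $\C_+$. The difference $D^\infty-(i-\delta)\sqrt\la$ is bounded and is $O(|\la|^{-2})$ at infinity. The boundary values satisfy $\im D^\infty>0$ a.e.\ on $\R_+$, and $0<-\im D^\infty\le4\delta|s|^{1/2}$ for $s<0$.

Put $w=\delta\varrho^{1/2}\chi_{[2,3]}$ and
\[
d\tau^\infty_\pm=\pi^{-1}\big(|\im D^\infty|\chi_{\R_\pm}+w\big)ds .
\]
The Gelfand--Levitan theorem applies to $\tau_+^\infty$ and to the reflection of $\delta^{-1}\tau_-^\infty$. Let $q_+$ and $q_-$ be the resulting potentials. Set $q(x)=q_+(x)$ for $x>0$ and $q(x)=\delta^2q_-(-\delta x)$ for $x<0$. Then $L$ is self-adjoint and bounded below.

The coefficients $M_\pm^\infty$ of \eqref{eq} have the spectral measures $\tau_\pm^\infty$. They differ from $i\sqrt\la$ and $\delta\sqrt\la$, respectively, by Cauchy transforms of finite measures. The function $D^\infty-(i-\delta)\sqrt\la$ lies in $H^2(\C_+)$, so it is the Cauchy transform of $\pi^{-1}$ times its imaginary part. The terms with $w$ cancel, and we conclude that $M_+^\infty-M_-^\infty=D^\infty$.

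\emph{The bound on $b(0,\la)$.} We have $\im M_-^\infty\le4\delta\im\sqrt\la+P[w]$. Outside $\Omega$ this is $\lesssim\delta|\la|^{1/2}$, while $|\Phi|\lesssim|\la|^{-1/2}$. On $\Omega$ it is $\lesssim\delta\varrho(\la)^{1/2}$, because $\varrho(s)^{1/2}\le\varrho(\la)^{1/2}+|s-\la|^{1/2}$ and $\im\la\le\varrho(\la)$; there $|\Phi|\lesssim\varrho^{-1/2}$. So throughout $\C_+$,
\[
\im M_-^\infty\lesssim\delta|D^\infty|,\qquad
\im M_+^\infty\le|D^\infty|+\im M_-^\infty\lesssim|D^\infty| .
\]
By \eqref{b0} in the Dirichlet normalization, $b(0,\la)\lesssim\sqrt\delta$.

\emph{Failure of similarity.} If $\ka(A)<\infty$, then for each $f$ the quantity $\ep\int\|R(s+i\ep)f\|^2ds$ is bounded in $\ep>0$. Use \eqref{krein} in the Dirichlet normalization, with $f_+=0$ and $f_-=(s+i)^{-1}$. Then
\[
|F(\la)|=\frac{|M_-^\infty(\la)-M_-^\infty(-i)|}{|\la+i|}\ge\frac{\im M_-^\infty(i)}{|\la+i|},
\]
and $\im\la\,\|(R(\la)f)_+\|^2=|F\Phi|^2\im M_+^\infty$. Fatou's lemma would give $\int_2^3|\Phi|^2w\,ds<\infty$, and hence
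\begin{equation}\label{div}
\int_2^3|\mathcal C[\nu]|^2\varrho^{1/2}\,ds<\infty .
\end{equation}
The set $\mathcal K$ has $2^{n-1}$ gaps of length $\ell=2\cdot4^{-n}$. On each of them, $\mathcal C[\nu]$ is real and its derivative is $\gtrsim2^{-n}\ell^{-2}\asymp\ell^{-3/2}$. On the middle third of such a gap we therefore have $\int|\mathcal C[\nu]|^2ds\gtrsim1$ and $\varrho^{1/2}\gtrsim2^{-n}$. So every generation $n$ contributes at least a fixed positive amount to the integral in \eqref{div}. This contradiction shows that $\ka(A)=\infty$.
\end{proof}

\end{document}
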